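# A reflection proof that Lorentzian k-Osserman curvature tensors have constant curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gilkey and Stavrov proved that a k-Osserman algebraic curvature tensor on a Lorentzian vector space has constant sectional curvature. We give a short self-contained proof. We reflect one fixed k-plane in a variable vector, clear denominators, and substitute a null vector. The proof needs no complexification, no analytic continuation on a Grassmannian, and no computation with curvature components. The same substitution proves their nilpotency theorem in every signature.

## 1. Statement and background

Let $V$ be a real vector space of dimension $m\ge3$ with a non-degenerate inner product $\langle\,,\rangle$. It is *Lorentzian* if the signature is $(-,+,\dots,+)$. An *algebraic curvature tensor* is a 4-linear form with

$$R(x,y,z,w)=-R(y,x,z,w)=R(z,w,x,y)$$

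that satisfies the first Bianchi identity. The sectional curvature of a non-degenerate 2-plane $P=\operatorname{span}(x,y)$ is

$$K(P)=K(x,y)=\frac{R(y,x,x,y)}{\langle x,x\rangle\langle y,y\rangle-\langle x,y\rangle^2}.$$

The *Jacobi operator* $J(x)$ is defined by $\langle J(x)y,z\rangle=R(y,x,x,z)$. It is self-adjoint and quadratic in $x$, and $J(x)x=0$.

Fix $1\le k\le m-1$. For a non-degenerate $k$-plane $\sigma$ with orthonormal basis $e_1,\dots,e_k$, put

$$J(\sigma)=\sum_{i=1}^k\langle e_i,e_i\rangle J(e_i).$$

This does not depend on the basis. The tensor $R$ is *$k$-Osserman* if the eigenvalues of $J(\sigma)$, with multiplicities, do not depend on $\sigma$. Throughout, $\operatorname{tr}A^j$ means $\operatorname{tr}(A^j)$.

**Theorem 1.** *Let $R$ be an algebraic curvature tensor on a Lorentzian vector space of dimension $m\geq3$, and let $1\le k\le m-1$. If $R$ is $k$-Osserman, then $R$ has constant sectional curvature. It is enough to assume that there is a constant $c$ with $\operatorname{tr}J(\sigma)^2\le c$ for all spacelike $k$-planes $\sigma$.*

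**Previous results.** The 1-Osserman case is due to García-Río, Kupeli and Vázquez-Abal [GKV] and to Blažić, Bokan and Gilkey [BBG]. The case $k=m-1$ follows by the duality of Gilkey, Stanilov and Videv [GSV]. Gilkey and Stavrov [GS] proved the $k$-Osserman statement for all $k$. Theirs is the proof cited in the surveys [GIZ] and [DGIN], and I know of no simpler one for general $k$.

**What is new.** The contribution is the proof, chiefly the reflection formula (1) below. The weakening of the hypothesis to a one-sided bound on one trace comes at no extra cost.

The strategy of passing to null vectors and then using positivity is that of [GS]. The Euclidean quotient in Step 2 is standard and is used in [GKV]. The implication proved in Step 3 is classical (Dajczer–Nomizu [DN], Harris [H]); we prove it directly. No result from these papers is assumed. Section 5 compares the proofs.

## 2. Proof of Theorem 1

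**Step 1. Every null vector $n\neq0$ satisfies $\operatorname{tr}J(n)^2\le0$.**

After rescaling, $n=e_0+e_1$ for some orthonormal basis $e_0,\dots,e_{m-1}$ with $e_0$ timelike. For non-null $x$, the reflection

$$v\longmapsto v-2\frac{\langle v,x\rangle}{\langle x,x\rangle}\,x$$

is an isometry. It therefore carries $e_1,\dots,e_k$ to an orthonormal basis of a spacelike $k$-plane. Apply the hypothesis to this plane and clear denominators:

$$\operatorname{tr}\Big[\sum_{i=1}^k J\big(\langle x,x\rangle e_i-2\langle e_i,x\rangle x\big)\Big]^2\le c\,\langle x,x\rangle^4. \tag{1}$$

Both sides are polynomials in $x$ and the non-null vectors are dense, so (1) holds for all $x$. At $x=n$ the first summand is $J(-2n)=4J(n)$ and the others vanish. Thus $16\operatorname{tr}J(n)^2\le0$.

**Step 2. If $n\ne0$ is null and $y\perp n$, then $R(y,n,n,y)=0$.**

The self-adjoint operator $J(n)$ kills $n$, so its image lies in $n^\perp$. Hence it preserves the flag $\mathbb Rn\subset n^\perp\subset V$ and acts as zero on $\mathbb Rn$ and on $V/n^\perp$. The middle quotient $n^\perp/\mathbb Rn$ is Euclidean, with orthonormal basis given by $e_2,\dots,e_{m-1}$. On it $J(n)$ induces a symmetric operator $A$, and

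$$\operatorname{tr}A^2=\operatorname{tr}J(n)^2\le0.$$

So $A=0$. This says that $J(n)y\in\mathbb Rn$, and therefore $\langle J(n)y,y\rangle=0$.

**Step 3. The sectional curvature is constant.**

Let $t$ be a unit timelike vector, and let $y,z$ be any orthonormal basis of a 2-plane $P\subset t^\perp$. The vectors $t+z$ and $t-z$ are null and orthogonal to $y$. Adding these two instances of Step 2 gives

$$R(y,t,t,y)+R(y,z,z,y)=0,\qquad\text{that is,}\qquad K(t,y)=K(P).$$

Since $m\ge3$, any two unit vectors of $t^\perp$ lie in a common such $P$. So all 2-planes containing $t$, and all 2-planes orthogonal to $t$, have the same curvature $\kappa(t)$. Any two unit timelike vectors lie in a common 2-plane, so $\kappa(t)$ does not depend on $t$. Finally, every non-degenerate 2-plane either contains a timelike vector or is orthogonal to one. ∎

## 3. The other results of [GS] on the Jacobi operator

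Steps 2 and 3 use only the conclusion of Step 1. They therefore prove the following statement. It contains [GS, Theorem 1.2], which assumes that $\operatorname{tr}J(n)^2=0$ for all complex null vectors.

**Corollary 2.** *If $V$ is Lorentzian and $\operatorname{tr}J(n)^2\le0$ for all real null vectors $n$, then $R$ has constant sectional curvature.*

A manifold is *$k$-Osserman* if the eigenvalues of $J(\sigma)$ are the same for all non-degenerate tangent $k$-planes at all points. It is *locally two-point homogeneous* if its local isometries act transitively on the unit spacelike tangent vectors and on the unit timelike ones.

**Corollary 3** ([GS, Theorems 1.3 and 1.4]). *A Lorentzian manifold of dimension $m\ge3$ that is $k$-Osserman, or locally two-point homogeneous, has constant sectional curvature.*

*Proof.* In the second case take $k=1$. In both cases the eigenvalues of $J(\sigma)$ are the same for all spacelike tangent $k$-planes. By Theorem 1, the sectional curvature at each point $p$ is a constant $\kappa_p$. Then $k(m-1)\kappa_p=\operatorname{tr}J(\sigma)$, which does not depend on $p$. ∎

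Theorem 1 did not need the nilpotency theorem of [GS], but the reflection proves that theorem in full as well. Extend $R$ and $\langle\,,\rangle$ complex-multilinearly to $V\otimes\mathbb C$.

**Theorem 4** ([GS, Theorem 1.1]). *In any signature, if $R$ is $k$-Osserman, then $J(n)$ is nilpotent for every complex null vector $n$.*

*Proof.* Fix a real orthonormal basis $e_1,\dots,e_m$ and put $\varepsilon_i=\langle e_i,e_i\rangle$. For $j\geq1$, let $c_j$ be the constant value of $\operatorname{tr}J(\sigma)^j$. For any set $I$ of $k$ indices, reflecting as in Step 1 gives

$$\operatorname{tr}\Big[\sum_{i\in I}\varepsilon_iJ\big(\langle x,x\rangle e_i-2\langle e_i,x\rangle x\big)\Big]^j=c_j\langle x,x\rangle^{2j}$$

for all real non-null $x$. This is therefore an identity of polynomials, and we may substitute $x=n$:

$$\Big(4\sum_{i\in I}a_i\Big)^j\operatorname{tr}J(n)^j=0,\qquad\text{where } a_i=\varepsilon_i\langle e_i,n\rangle^2.$$

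Suppose that $\sum_{i\in I}a_i=0$ for every $I$. Since $1\le k\le m-1$, exchanging one index shows that all the $a_i$ are equal. They are then all zero, so $n=0$ and $J(n)=0$. Otherwise $\operatorname{tr}J(n)^j=0$ for all $j\ge1$, so $J(n)$ is nilpotent. ∎

## 4. The Szabó operator

For completeness we also prove the companion theorem of [GS]. Here the method, a boost followed by polarization, is theirs. We shorten it by bounding a single matrix entry, which removes their successive elimination of coefficients from a sum of squares.

A *covariant derivative algebraic curvature tensor* is a 5-linear form $T$ such that each $T(\cdot,\cdot,\cdot,\cdot\,;w)$ is an algebraic curvature tensor and the second Bianchi identity holds:

$$T(a,b,x,y;w)+T(a,b,y,w;x)+T(a,b,w,x;y)=0.$$

Its *Szabó operator* is defined by $\langle S(x)y,z\rangle=T(y,x,x,z;x)$. It is self-adjoint and cubic in $x$, and $S(x)x=0$.

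**Theorem 5** ([GS, Theorem 1.6]). *Let $V$ be Lorentzian. If $\operatorname{tr}S(x)^2$ is constant on the unit timelike vectors, or on the unit spacelike vectors, then $T=0$.*

*Proof.* By homogeneity, either hypothesis gives a constant $c$ with $\operatorname{tr}S(x)^2=-c\langle x,x\rangle^3$ on a non-empty open set, and hence everywhere. If $x$ is unit timelike, then $S(x)$ kills $x$ and is symmetric on the Euclidean space $x^\perp$. So $\langle S(x)y,y\rangle^2\le c$ for every unit $y\perp x$.

Take orthonormal vectors $t,y,z$ with $t$ timelike, and put $x_s=(\cosh s)\,t+(\sinh s)\,z$. The function $s\mapsto\langle S(x_s)y,y\rangle$ is a linear combination of $e^{\pm s}$ and $e^{\pm3s}$. It is bounded on $\mathbb R$, so it is zero. Setting $s=0$ and rescaling, we obtain

$$T(y,x,x,y;x)=0 \tag{2}$$

whenever $x$ is timelike and $y\perp x$. The left side is a polynomial and is unchanged when a multiple of $x$ is added to $y$. So (2) holds for all $x$ and $y$.

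Put $Q=T(y,x,x,y;w)$, which is symmetric in $x$ and $y$. Differentiating (2) in $x$ in the direction $w$ gives $T(y,x,y,w;x)=Q/2$. Exchanging $x$ and $y$ gives $T(y,x,w,x;y)=Q/2$. The second Bianchi identity now reads $Q+Q/2+Q/2=0$, so $Q=0$.

Polarizing in $y$ gives $T(y,x,x,z;w)=0$ for all $x,y,z,w$. Hence $T$ is alternating in its first four arguments, and the first Bianchi identity gives $3T=0$. ∎

Theorem 1.5 of [GS] follows from homogeneity alone. In any signature, suppose that $S$ has constant eigenvalues on a non-empty unit pseudo-sphere. Then for each $j\ge1$ there is a constant $b_j$ with $(\operatorname{tr}S(x)^j)^2=b_j\langle x,x\rangle^{3j}$ on a non-empty open set, and hence as polynomials. So $S(n)$ is nilpotent for every complex null $n$. The remaining theorem of [GS] is an example in higher signature, which we do not revisit.

## 5. Comparison with the earlier proof

The proof of the $k$-Osserman theorem in [GS] consists of the proofs of their Theorems 1.1 and 1.2. Section 2 replaces both.

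| Task | In [GS] | In Section 2 |
|---|---|---|
| Pass from $k$-planes to a null vector | Complexify, and continue the trace identities analytically to complex $k$-planes. Choose a partner for the null vector and prove that their orthogonal complement is non-degenerate. Choose a $(k-1)$-plane in it, build a degenerating family of $k$-planes, rescale, and take a limit. | Put $x=n$ in (1). |
| Use the Lorentzian signature | Expand the traces at $e_0\pm e_1$ in curvature components and cancel the terms of opposite sign. | A symmetric operator on a Euclidean space with $\operatorname{tr}A^2\le0$ is zero. |
| Deduce constant curvature | Obtain relations among components, leaving the last deduction to the reader. | Two vectors lie in a common plane. |

The main saving comes from the fact that a reflection is an isometry. Every plane it produces is automatically non-degenerate and comes with an explicit orthonormal basis, whose only denominator is $\langle x,x\rangle$. A condition on the Grassmannian thus gives a polynomial condition on a single vector, in the same way for every $k$ and every signature.
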